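\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\Add}{\mathop{\rm Add}}
\newcommand{\crit}{\mathop{\rm crit}}
\newcommand{\lh}{\mathop{\rm lh}}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}

\title[Ground-model reflection from above]{Ground-model reflection from above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Barton, Caicedo, Fuchs, Hamkins, Reitz and Schindler that a minimal iterable extender model with a proper class of Woodin cardinals satisfies the ground-model reflection principle. Instead of building a ground of the model, we show that an iterate has a non-trivial forcing extension with the same theory as the model. A suitable choice of the generic object ensures that no overlapping extenders have to be considered. We also show that their forcing of the principle over an arbitrary model of \ZFC\ can be done with a single product.
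\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

A forcing extension remembers its ground model, and it can say in first-order terms what was true there. Barton, Caicedo, Fuchs, Hamkins, Reitz and Schindler \cite{BCFHRS} asked when everything true in the universe was already true in some smaller ground.

\begin{definition}[\cite{BCFHRS}]\
\begin{enumerate}
\item A \emph{proper ground} is an inner model $W\subsetneq V$ of \ZFC\ of which $V$ is a set-forcing extension.
\item The \emph{ground-model reflection principle} is the schema stating that every true first-order assertion $\varphi(a)$ holds in some proper ground containing $a$.
\end{enumerate}
\end{definition}

The grounds are uniformly definable \cite[theorem 12]{FHR}, so each instance is a first-order statement. There are two existence theorems for the principle in \cite{BCFHRS}. One says that it can be forced \cite[theorem 2.2]{BCFHRS}, and has a one-paragraph proof. The other, which is much harder, is our main subject.

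\begin{maintheorem*}[{\cite[theorem 3.8]{BCFHRS}}]
The ground-model reflection principle holds in every minimal iterable extender model $M$ with a proper class of Woodin cardinals.
\end{maintheorem*}

The original proof builds on Schindler-Steel \cite{SS} and Fuchs-Schindler \cite{FS}. It runs a genericity iteration inside $M$ and finds the branches by $\mathcal P$-constructions. Where an extender of $M$ overlaps the current stage, the construction moves to an ultrapower, and its result is pulled back. An auxiliary notion of minimality, with adaptations of \cite[lemmas 3.23, 3.26 and 3.29]{FS}, then shows that the last $\mathcal P$-construction produces an iterable ground.

We keep the genericity iteration, its linear beginning, and the idea of reading $\mathcal Q$-structures off the extender sequence of $M$. All of these come from the papers just cited. Two changes make the remaining machinery unnecessary.
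\begin{enumerate}
\item We make generic a set $A$ that lists codes for a club of levels of $M$. An ordinal which is Woodin in a model over which $A$ is generic must be a closure point of this list, and so no extender of $M$ overlaps it. The overlapped case disappears. Schlutzenberg \cite[\S3]{SchOD} obtains closure of a similar kind by inserting linear iterations throughout the tree; here the tree needs no such modification.
\item We only ever pass from a mouse to a forcing extension of it. The outcome is an iterate $N$ of $M$ with a non-trivial extension $N[G]$ having the same theory as $M$. In $N[G]$ the required ground is simply $N$, and the assertion that there is such a ground transfers to $M$. This last step is modelled on the use of the maximality principle in \cite[theorem 4.1]{BCFHRS}.
\end{enumerate}
We use no lemma of \cite{BCFHRS} or \cite{FS}, and no self-iterability theorem.

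In \S\,\ref{sec:forcing} we briefly treat the forcing theorem. In \S\,\ref{sec:small} we state the standard facts we need, and supply the comparison argument for proper class models, which \cite{BCFHRS} takes as known. The main theorem is proved in \S\,\ref{sec:large}.

\section{Forcing ground-model reflection}\label{sec:forcing}

The proof of \cite[theorem 2.2]{BCFHRS} uses two class forcings, first one for \GCH\ and then an Easton product. Spacing out the factors makes the first unnecessary. This is a modest saving, and the splitting argument at the end is theirs.

\begin{theorem}\label{thm:forcing}
For any ordinal $\theta$, there is a class-forcing extension with the same $V_\theta$ in which the ground-model reflection principle holds.
\end{theorem}

\begin{proof}
Recursively, let $\PP_\alpha$ be the full product of $\Add(\delta_\beta,1)$ for $\beta<\alpha$, and let $\delta_\alpha=(|\PP_\alpha|+|V_\theta|+\omega)^{++}$. Let $\PP$ be the product of all the factors, with set support. For each $\alpha$, it is the product of $\PP_\alpha$ with a ${<}\delta_\alpha$-closed tail, and $|\PP_\alpha|^+<\delta_\alpha$. Products with arbitrarily high factorizations of this kind preserve \ZFC\ and satisfy the forcing theorem, by Easton's argument (see \cite[chapter 15]{Jech} and the appendix of \cite{Reitz}). By closure, $V_\theta$ is preserved.

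Let $p\in G$ force $\varphi(\dot a)$, and choose $\alpha$ such that $p\in\PP_\alpha$ and $\dot a$ is a $\PP_\alpha$-name. Splitting coordinate $\alpha$ in two gives $\PP\cong\PP\times\Add(\delta_\alpha,1)$, with $\PP_\alpha$ left in place. So $V[G]=V[G'][g]$, where $G'$ is $\PP$-generic and agrees with $G$ on $\PP_\alpha$. Thus $V[G']$ is a proper ground satisfying $\varphi(\dot a_G)$.
\end{proof}

A true $\Sigma_2$ sentence is verified in some $V_\theta$, so this also gives the $\Pi_2$-conservativity of the principle over \ZFC\ \cite[corollary 2.3]{BCFHRS}.

\section{Small mice}\label{sec:small}

Premice and iteration trees are as in Steel \cite{Outline}. We write $R|\beta$ for the level of $R$ of height $\beta$, and $R\|\beta$ for its passive version. \emph{Iterable} means having a strategy for normal trees of every set length. Woodinness in a premouse is understood to be witnessed by extenders on the sequence; in an iterable model of \ZFC\ this is no restriction \cite{SchMIM}. An ordinal $\gamma$ is a \emph{strong cutpoint} if no extender $F$ on the sequence has $\crit(F)\le\gamma\le\lh(F)$.

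\begin{definition}
A premouse $R$ is \emph{small} if it has no active level $R|\beta$ whose critical point is a limit of Woodin cardinals of $R\|\beta$.
\end{definition}

Smallness passes to levels and to iterates. The model $M$ of the main theorem is small. Otherwise we could iterate the top extender of a counterexample through the ordinals, leaving behind an iterable model with a proper class of Woodin cardinals strictly below $M$ in the mouse order. This is our only use of minimality.

\begin{observation}\label{obs:cutpoint}
Every Woodin cardinal $w$ of a small premouse $R$ is a strong cutpoint.
\end{observation}

\begin{proof}
The level $R|w$ is passive. If $\crit(F)\le w<\lh(F)$, then $w$ is Woodin in the ultrapower of $R|\lh(F)$ by $F$, and $w<i_F(\crit(F))$. By elementarity, $\crit(F)$ is a limit of Woodin cardinals of $R\|\lh(F)$.
\end{proof}

Let us recall Woodin's extender algebra, in the version with a propositional variable for each ordinal below the Woodin cardinal. Fix an ordinal $\delta$ and a set of ordinals $A$, regarded as a truth assignment. We use the total extenders $F$ on the sequence of $R$ for which $\tau=\crit(F)>\delta$ and $\nu(F)$ is inaccessible in $R$. Such an $F$ induces the axioms
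$$\bigvee\vec\varphi\ \leftrightarrow\ \bigvee\bigl(i_F(\vec\varphi)\restrict\eta\bigr),$$
where $\vec\varphi\in R$ is a $\tau$-sequence of infinitary formulas from $R|\tau$, $\tau<\eta<\nu(F)$, and $i_F(\vec\varphi)\restrict\eta\in R|\nu(F)$. We say that $F$ \emph{offends} if $A$ falsifies one of these axioms. Only $A\cap\nu(F)$ matters for this. A \emph{genericity tree} is a normal tree that always uses the offending extender of least index.

\begin{fact}[Woodin; see {\cite[\S7.2]{Outline}, \cite[lemma 1.3]{SS}, \cite{Farah}}]\label{fact:algebra}\
\begin{enumerate}
\item Suppose that $\gamma>\delta$ is Woodin in $R$ and no extender of $R|\gamma$ offends. Then $A\cap\gamma$ determines an $R$-generic filter $G$ for the extender algebra at $\gamma$, a $\gamma$-c.c.\ forcing definable over $R|\gamma$. The extension $(R|\gamma)[G]$ is a model of $\ZF^-$ of height $\gamma$, containing $A\cap\xi$ for all $\xi<\gamma$.
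\item Let $P\models\ZFC$ be a premouse. Always using the least offending extender produces a normal tree on $P$ without drops. At a limit stage, no extender of the common part model offends. If $\kappa>|P|$ is regular and uncountable, then $P$ has no genericity tree of length $\kappa+1$.
\end{enumerate}
\end{fact}

Next is the level-by-level form of the fact that small forcing preserves mice. It also underlies the $\mathcal P$-construction.

\begin{fact}[see {\cite[\S1]{SS}, \cite[\S3]{WeakGap}}]\label{fact:forcing}
Let $R,\gamma,G$ be as in fact \ref{fact:algebra}(1), with $R$ small. With the canonical extensions of the extenders indexed above $\gamma$, the model $R[G]$ is a small premouse over $\langle(R|\gamma)[G],R|\gamma,A\cap\gamma\rangle$. Its levels are the $(R|\beta)[G]$, and it has the same Woodin cardinals above $\gamma$ as $R$. If $R$ is sound and $\rho_\omega(R)\le\gamma$, then $R[G]$ is sound and projects to its base. If $R$ is iterable above $\gamma$, then $R[G]$ is iterable.
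\end{fact}

For a tree $\U$ of limit length, $\delta(\U)$ is the supremum of the indices used and $\mathcal M(\U)$ is the common part model.

\begin{fact}[Martin-Steel; see {\cite[theorem 6.10]{Outline}}]\label{fact:zipper}
Let $b\ne c$ be cofinal branches of a normal tree $\U$. If $\delta(\U)$ and a set $B\subseteq\delta(\U)$ lie in the well-founded parts of both branch models, then $B$ is not a counterexample to the Woodinness of $\delta(\U)$.
\end{fact}

Lastly, we need comparison. The conclusions are the familiar ones, but we check that a coiteration running through all the ordinals does no harm.

\begin{lemma}\label{lem:comparison}
Let $R$ and $S$ be small iterable premice over the same base $X$, where $S$ has a proper class of Woodin cardinals.
\begin{enumerate}
\item If $R$ is a sound set premouse projecting to $X$, then $R$ is a level of $S$.
\item If $R$ has a proper class of Woodin cardinals, then $R$ and $S$ satisfy the same assertions with parameters in $X$.
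\end{enumerate}
\end{lemma}

\begin{proof}
Coiterate $R$ and $S$, and let $\lambda_\alpha$ be the index of the least disagreement at stage $\alpha$. If the process terminates, the usual argument applies \cite[\S3.2]{Outline}. In (1), the $R$-side cannot drop in model or degree, so it does not move, and $R$ is a level of $S$. In (2), neither side drops and the last models coincide.

Suppose that it does not terminate, and let $W$ be the common part. Each $\lambda_\alpha$ is a successor cardinal of $W$. So whenever the image of a Woodin cardinal of $R$ or $S$ at stage $\alpha$ lies below $\lambda_\alpha$, it is Woodin in $W$. If the Woodin cardinals of $W$ were bounded, both trees would therefore be based on set-sized levels, and the comparison would terminate. So they are unbounded. By observation \ref{obs:cutpoint}, once $\lambda_\alpha$ exceeds a Woodin cardinal $w$ of $W$, all critical points exceed $w$, and neither tree returns to a model before the first such stage. Hence each tree has a unique cofinal branch, with finitely many drops.

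Consider either of these branches beyond its last drop, with models $R_\alpha$ and maps $i_{\alpha\beta}$. Take $\beta$ in the club of limit points of the branch which are limits of Woodin cardinals of $W$ and satisfy the following, for all $\alpha\le\alpha'<\beta$ on the branch and all $\xi\in R_\alpha\cap\beta$:
\begin{itemize}
\item $i_{\alpha\alpha'}(\xi)<\beta$;
\item if the images of $\xi$ along the branch stabilize, their final value is below $\beta$;
\item if $R_\alpha$ is a set, its height is below $\beta$.
\end{itemize}
From stage $\beta$ on, all critical points are at least $\beta$, and by smallness they exceed $\beta$. As $\lambda_\beta>\beta$, we have $\beta\in R_\beta$, so $\beta=i_{\alpha\beta}(\xi)$ for some $\xi$ whenever $\alpha<\beta$ is far enough along the branch. The final value of this $\xi$ is $\beta$, so $\xi=\beta$. Thus $R_\alpha$ is a proper class, and $i_{\alpha\beta}(\beta)=\beta$. It follows that ordinals below $\beta$ in earlier models are sent below $\beta$ in $R_\beta$, after which they never move.

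Since $\beta$ can be arbitrarily large, the images of every point stabilize, and the direct limit is $W$. Since the models are proper classes, there was no drop. So this case does not arise in (1), and in (2) both $R$ and $S$ embed elementarily into $W$ by maps fixing $X$ pointwise.
\end{proof}

\section{A proper class of Woodin cardinals}\label{sec:large}

We shall obtain the main theorem from the following.

\begin{theorem}\label{thm:above}
Let $M$ be a small iterable extender model with a proper class of Woodin cardinals, and let $a\in M$. There are an elementary embedding $j\colon M\to N$ with $j(a)=a$ and a set-forcing extension $N[G]\ne N$ that satisfies the same assertions about $a$ as $M$.
\end{theorem}

\begin{proof}[Proof of the main theorem from theorem \ref{thm:above}]
Suppose $M\models\varphi(a)$. Then $N\models\varphi(a)$, so $N[G]$ satisfies ``$\varphi(a)$ holds in a proper ground containing $a$.'' This is a first-order assertion about $a$, so $M$ satisfies it too.
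\end{proof}

Fix $M$ and $a$ as in theorem \ref{thm:above}. Choose $\mu$ with $a\in M|\mu$, let $\delta$ be the least Woodin cardinal of $M$ above $\mu$, and let $\kappa=\delta^{+M}$.

Let us first choose the generic object. Let $\langle\rho_\xi\mid\xi<\kappa\rangle$ enumerate the club
$$C=\{\,\rho\in(\delta,\kappa)\mid M\|\rho\prec_{\Sigma_1}M|\kappa\,\}.$$
Let $a_\xi$ be the $M$-least subset of $\delta$ coding the structure $M\|\rho_\xi$, and put
$$A=\{\,\delta\cdot\xi+\zeta\mid \xi<\kappa,\ \zeta\in a_\xi\,\}\in M.$$
From now on, ``offends'' refers to this $\delta$ and this $A$. Call a limit ordinal $\gamma\in(\delta,\kappa]$ \emph{closed} if $\rho_\xi<\gamma$ for all $\xi<\gamma$. The point of the coding is that genericity implies closure.

\begin{lemma}\label{lem:closed}\
\begin{enumerate}
\item If $\gamma\in(\delta,\kappa]$ is Woodin in a premouse $R$ and no extender of $R|\gamma$ offends, then $\gamma$ is closed.
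\item If $\gamma$ is closed, then it is a strong cutpoint of $M$ and $M|\gamma\prec_{\Sigma_1}M|\kappa$. Moreover, $A\cap\gamma$ is definable over $M|\gamma$, and its proper initial segments belong to $M|\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\xi<\gamma$, the model $(R|\gamma)[G]$ of fact \ref{fact:algebra} contains $a_\xi$. Being a model of $\ZF^-$, it contains the structure $M\|\rho_\xi$ that $a_\xi$ codes. Its height is $\gamma$, so $\rho_\xi<\gamma$.

(2) We have $\gamma=\sup_{\xi<\gamma}\rho_\xi$, so $M\|\gamma\prec_{\Sigma_1}M|\kappa$. In particular, $M\|\gamma$ is admissible and $\delta$ is its largest cardinal. An extender $F$ of $M$ with $\lh(F)\ge\gamma$ has $\crit(F)>\delta$ by observation \ref{obs:cutpoint}. As $\crit(F)$ is a limit cardinal of $M\|\lh(F)$, it exceeds $\gamma$. So $\gamma$ is a strong cutpoint.

For $\rho\in C\cup\{\kappa\}$, the set $C\cap\rho$ consists of the $\sigma\in(\delta,\rho)$ with $M\|\sigma\prec_{\Sigma_1}M\|\rho$. Hence $\langle a_\xi\mid\rho_\xi<\rho\rangle$ is definable over $M\|\rho$. Apply this to $\rho=\gamma$ and to each $\rho\in C\cap\gamma$.
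\end{proof}

Now we iterate, working in $V$ with the strategy for $M$. Take a total normal measure on the sequence of $M$ with critical point in $(\mu,\delta)$, and iterate it $\delta$ times, obtaining $N_0$. The image $\delta_0$ of $\delta$ lies in $(\delta,\kappa)$ and is the least Woodin cardinal of $N_0$ above $\delta$. The model $P_0=N_0|\delta_0$ is $\Sigma_1$-definable in $M|\kappa$ from $M|\delta$ and the measure, so it belongs to $M|\gamma$ for every closed $\gamma$.

Continue with the genericity tree $\T$ on $P_0$. Its critical points exceed $\delta$, so it is a normal continuation of the linear iteration, and the strategy supplies its branches. Write $P_\alpha$ for its models, $\delta_\alpha$ for their heights, and $N_\alpha$ for the corresponding iterates of $N_0$. Thus $P_\alpha=N_\alpha|\delta_\alpha$, and $\delta_\alpha$ is the least Woodin cardinal of $N_\alpha$ above $\delta$. Let $\theta_\alpha$ be the supremum of $\delta$ and the indices used in $\T$ before stage $\alpha$. Then $\theta_\alpha\le\delta_\alpha$, with equality possible only at limit stages. We stop at the first $\alpha$ for which
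\begin{enumerate}
\item[(a)] no extender of $P_\alpha$ offends and $\theta_\alpha<\delta_\alpha$, or
\item[(b)] $\alpha=\kappa$ and $\theta_\alpha<\delta_\alpha$, or
\item[(c)] $\theta_\alpha=\delta_\alpha$.
\end{enumerate}
We shall see that $M$ can follow the construction until (c) occurs. It recognizes the branches by the following test.

\begin{definition}\label{def:certified}
Let $\U$ be a normal tree of limit length on $P_0$, and let $\gamma=\delta(\U)$. A cofinal branch is \emph{certified} if its model has a proper level $Q$ extending $\mathcal M(\U)$ such that
\begin{enumerate}
\item[(i)] some set definable over $Q$ is a counterexample to the Woodinness of $\gamma$, and
\item[(ii)] at each index $\beta>\gamma$ up to and including the height of $Q$, the extender $E^Q_\beta$ is the restriction of $E^M_\beta$ to $Q\|\beta$.
\end{enumerate}
A \emph{certified tree} is a genericity tree on $P_0$ of successor length, with well-founded models, whose branches at limit stages are all certified.
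\end{definition}

\begin{lemma}\label{lem:local}\
\begin{enumerate}
\item A tree has at most one certified cofinal branch, even in a forcing extension of $V$. So there is at most one certified tree of each length.
\item Let $\gamma$ be closed. The certified trees in $M$ whose indices are bounded below $\gamma$ all belong to $M|\gamma$, and they form a class definable over $M|\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $Q$ and $Q'$ certify two branches. By (ii) and induction on levels, one is an initial segment of the other. The counterexample definable over the shorter one lies in both branch models, so the branches are equal by fact \ref{fact:zipper}.

(2) Let $\theta<\gamma$. Being a certified tree with indices at most $\theta$ is a $\Sigma_1$ property over $M|\kappa$, uniformly in the parameters $P_0$, $\delta$, $\theta$ and $A\cap\theta$. These lie in $M|\gamma$. Any such tree in $M$ has length below $\gamma$, and belongs to $M|\kappa$ because its models have size $\delta$ in $M$. It is the only one of its length, so it belongs to $M|\gamma$ by $\Sigma_1$-elementarity. Definability follows from that of $A\cap\gamma$.
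\end{proof}

The next lemma serves both for the intermediate limit stages and for the last one.

\begin{lemma}\label{lem:base}
Let $\lambda$ be a limit stage of $\T$ such that $\T\restrict(\alpha+1)$ is certified and in $M$ for all $\alpha<\lambda$, and let $\gamma=\theta_\lambda$. Let $R$ be either $N_\lambda$ or a level of it with $\rho_\omega(R)\le\gamma$, and suppose that $\gamma$ is Woodin in $R$. Then $\gamma$ is closed, $A\cap\gamma$ determines an $R$-generic filter $G$, and $R[G]$ and $M$ are both small iterable premice over $M|\gamma$.
\end{lemma}

\begin{proof}
The earlier models have size $\delta$ in $M$, so $\delta<\gamma\le\kappa$. No extender of $R|\gamma=\mathcal M(\T\restrict\lambda)$ offends. So $G$ exists and $\gamma$ is closed, by fact \ref{fact:algebra} and lemma \ref{lem:closed}. As $\gamma$ is a strong cutpoint of $M$, we may regard $M$ as a premouse over $M|\gamma$. Normal trees on $R$ above $\gamma$ are normal continuations of $\T\restrict(\lambda+1)$, so $R$ is iterable above $\gamma$. By fact \ref{fact:forcing}, it remains only to identify the base of $R[G]$ with $M|\gamma$.

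By lemma \ref{lem:local}, the certified trees in $M|\gamma$ are exactly the $\T\restrict(\alpha+1)$ for $\alpha<\lambda$, since a longer one would use indices cofinal in $\gamma$. So $R|\gamma$, like $A\cap\gamma$, is definable over $M|\gamma$ with all proper initial segments in $M|\gamma$. Each element of $(R|\gamma)[G]$ is computed by recursion from such initial segments, and hence lies in the admissible set $M|\gamma$. Conversely, $M|\gamma$ is the union of the structures coded by the $a_\xi$ for $\xi<\gamma$, and these are decoded in $(R|\gamma)[G]$. Thus the two bases have the same universe, and each defines the predicates of the other.
\end{proof}

\begin{lemma}\label{lem:follow}
If $\alpha$ is a stage of $\T$ with $\theta_\alpha<\delta_\alpha$, then $\T\restrict(\alpha+1)$ is certified and belongs to $M$.
\end{lemma}

\begin{proof}
We use induction. Stage $0$ and the successor stages are immediate, since $P_0,A\in M$. Let $\lambda$ be a limit stage with $\gamma=\theta_\lambda<\delta_\lambda$, and let $b$ be the branch chosen there. The tree $\T\restrict\lambda$ is in $M$, as the union of the certified trees in $M$ of length less than $\lambda$.

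Since $\delta<\gamma<\delta_\lambda$, the ordinal $\gamma$ is not Woodin in $P_\lambda$. Let $Q$ be the least level of height at least $\gamma$ that satisfies (i) of definition \ref{def:certified}. If $Q$ has height $\gamma$, then (ii) is vacuous. Otherwise $\gamma$ is Woodin in $Q$, and $Q$ is sound with $\rho_\omega(Q)\le\gamma$. By lemma \ref{lem:base} and lemma \ref{lem:comparison}(1), $Q[G]$ is a level of $M$. Its extenders above $\gamma$ extend those of $Q$, which gives (ii). So $b$ is certified.

By (ii), $Q$ is built by recursion from $\mathcal M(\T\restrict\lambda)$ and the extender sequence of $M$, so $Q\in M$. Let $g$ be $V$-generic for a collapse making $Q$ and $\T\restrict\lambda$ countable in $M[g]$. The existence of a cofinal branch whose model has $Q$ as a proper level is a $\Sigma^1_1$ assertion about codes for these objects. It is true in $V[g]$, and hence in $M[g]$. By lemma \ref{lem:local}(1), the only such branch is $b$. So $b$ is definable in $M[g]$ from parameters in $M$, and $b\in M$ by the homogeneity of the collapse.
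\end{proof}

\begin{proof}[Proof of theorem \ref{thm:above}]
Let $\lambda$ be the last stage of $\T$. In cases (a) and (b), the whole tree is certified and in $M$, by lemma \ref{lem:follow}. If $\lambda=\kappa$, this contradicts fact \ref{fact:algebra}(2) applied in $M$. If $\lambda<\kappa$, then we are in case (a) and $\delta_\lambda<\kappa$, so $\delta_\lambda$ is closed by lemma \ref{lem:closed}(1). Since $\theta_\lambda<\delta_\lambda$, lemma \ref{lem:local}(2) puts $\T$ in $M|\delta_\lambda$. That is impossible, because its last model has height $\delta_\lambda$.

So (c) holds: $\lambda$ is a limit, and $\gamma=\theta_\lambda$ is Woodin in $N=N_\lambda$. The iteration map $j\colon M\to N$ has critical point above $\mu$, so $j(a)=a$. By lemmas \ref{lem:follow} and \ref{lem:base}, $N[G]$ and $M$ are small iterable premice over $M|\gamma$. Both have a proper class of Woodin cardinals, so they satisfy the same assertions about $a$, by lemma \ref{lem:comparison}(2). Finally, $\gamma$ is a limit cardinal in $N$, whereas $N[G]$ contains $M|\gamma$ and so has no cardinals strictly between $\delta$ and $\gamma$. Hence $N[G]\ne N$.
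\end{proof}

\end{document}
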